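\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\surf}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{Int}}
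\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\EG}{\operatorname{EG}}
\newcommand{\st}{\mathrm{s}\tau\text{-}\mathrm{tilt}\,}

\begin{document}

\title[Mutation connectedness for skew-gentle algebras]{Mutation connectedness for skew-gentle algebras via Cartan forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{skew-gentle algebras; support $\tau$-tilting modules; exchange graphs; weakly symmetric algebras; partial tagged triangulations}

\begin{abstract}
Let $A$ be a skew-gentle algebra or, more generally, the endomorphism algebra of a partial tagged triangulation that connects to the boundary of a punctured marked surface. We give a short proof of the theorem of He, Zhou and Zhu that the exchange graph of support $\tau$-tilting $A$-modules is connected. We write $A$ as an idempotent quotient of a weakly symmetric algebra whose Cartan form is even, positive semidefinite, and at most $4$ on indecomposable two-term presilting complexes. For such quotients, connectedness follows from the triangle inequality and a minimality argument on $g$-vectors.
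\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fomin, Shapiro and Thurston \cite{FST} described the cluster algebra of a marked surface by tagged arcs. The potentials of Labardini-Fragoso \cite{LF1,LF2} and the construction of Amiot \cite{Am} attach a cluster category to the surface. When the boundary is non-empty, Qiu and Zhou \cite{QZ} identified its basic rigid objects with partial tagged triangulations $\R$. The endomorphism algebras $\Lambda_\R$ of these objects are called surface rigid algebras in \cite{HZZ2}. They include the skew-gentle algebras of Gei{\ss} and de~la~Pe\~na \cite{GP}.

In the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR}, every finite dimensional algebra $A$ has an exchange graph $\EG(\st A)$, which need not be connected. Fu, Geng, Liu and Zhou \cite{FGLZ} proved that it is connected for gentle algebras, and Asai \cite{As} showed that it has at most two components for connected special biserial algebras. Our subject is the following result of He, Zhou and Zhu \cite[Section~4]{HZZ2}.

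\begin{maintheorem}
The graph $\EG(\st A)$ is connected if $A$ is a skew-gentle algebra or, more generally, if $A=\Lambda_\R$ for a partial tagged triangulation $\R$ that connects to the boundary.
\end{maintheorem}

The proof in \cite{HZZ2} develops a relative mutation theory and uses shear coordinates to identify $\EG(\st\Lambda_\R)$ with a flip graph of dissections. It then lowers intersection numbers by flips, through nested inductions with many cases. He and Le \cite{HL} recently determined the components for all $\R$, using the Main Theorem as an input. They also showed that the boundary condition, which is left out of the last corollary of \cite{HZZ2}, cannot be dropped.

The proof given here needs no geometric model of $\EG(\st A)$. After gluing a collar to the surface, $A$ becomes a quotient $\Lambda/\Lambda e\Lambda$ of a weakly symmetric algebra. The Cartan form of $\Lambda$ is positive semidefinite, and each indecomposable two-term presilting complex has length $\sqrt2$ or $2$ for it. By the triangle inequality, an indecomposable $V$ occurs at most twice in the middle term of an exchange triangle. So a $g$-vector with two non-zero coordinates is the sum or the midpoint of two neighbouring $g$-vectors in the same orthant, and it cannot be minimal. This replaces the analysis of flips.

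We use standard silting theory and the description of the cluster category from which \cite{HZZ2} also starts. These are stated in Theorems~\ref{thm:silting} and~\ref{thm:cluster}. No result of \cite{HZZ2} or \cite{HL} is assumed, but several ingredients have appeared before. The endpoint formulas behind Proposition~\ref{prop:punctured} are in \cite{HL}, and we derive them directly from \cite{QZ}. Their analogues for Brauer graph algebras, and the link between exchange triangles with at most two middle summands and convexity, are found in work of Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM}. Turning boundary points into punctures and restricting the potential is a device of Labardini-Fragoso \cite{LF1,LF2}. Proposition~\ref{prop:sg} is due to \cite{HZZ2}, and we reprove it with the ribbon graph construction of \cite{Sch,BCS,HZZ1}. Induction over common summands is also used in \cite{FGLZ,HZZ2}. Our contribution is the criterion of Theorem~\ref{thm:criterion}, with its proof, and the reduction of the Main Theorem to it.

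Section~\ref{sec:silting} collects facts on two-term complexes, and Section~\ref{sec:surface} does the same for cluster categories of surfaces. In Section~\ref{sec:quotient}, we realize the algebras of the Main Theorem as idempotent quotients. In Section~\ref{sec:eg}, which is purely algebraic, we prove the criterion and deduce the Main Theorem.

\subsection*{Convention}
The field $\kk$ is algebraically closed, of any characteristic, and $D=\Hom_\kk(-,\kk)$. Algebras are finite dimensional and modules are finitely generated right modules. Objects are considered up to isomorphism. We write $|X|$ for the number of non-isomorphic indecomposable summands of $X$, and $\add X$ and $\thick X$ for the additive and thick subcategories generated by $X$.

\section{Two-term complexes and Cartan forms}\label{sec:silting}

\subsection{Presilting complexes}
Let $\Lambda$ be a basic algebra and $\KK=K^b(\proj\Lambda)$. An object $X\in\KK$ is \emph{presilting} if $\Hom(X,X[i])=0$ for $i>0$, and \emph{silting} if moreover $\thick X=\KK$. It is \emph{two-term} if its minimal complex has the form $X^{-1}\to X^0$. Equivalently,
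\begin{equation}\label{eq:two-term}
\Hom(\Lambda,X[i])=0\ \text{ for } i\geq1\qquad\text{and}\qquad \Hom(X,\Lambda[i])=0\ \text{ for } i\geq2.
\end{equation}

\begin{theorem}\label{thm:silting}
Let $N\in\KK$ be two-term presilting.
\begin{enumerate}
\item \textup{\cite[Proposition~2.5, Theorems~5.1 and~5.5]{AIR}} The terms $N^{-1}$ and $N^0$ have no non-zero common summand. The classes in $K_0(\KK)$ of the distinct indecomposable summands of $N$ are linearly independent. An indecomposable two-term presilting complex is determined by its class.
\item \textup{\cite[Proposition~2.16]{Ai}, \cite[Proposition~3.3]{AIR}} Let $P\to Z\to N'\to P[1]$ be a triangle in which $P$ is a projective module and the last map is a right $\add N$-approximation. Then $N\oplus Z$ is two-term presilting, and it is silting if $P=\Lambda$. Moreover, $N$ is silting if and only if $|N|=|\Lambda|$.
\item \textup{\cite[Section~2.4]{AI}, applied in $\thick N$.} Let $N=X\oplus M$ with $X\notin\add M$ indecomposable. Let $X\to E\to Y\to X[1]$ be a triangle whose first map is a minimal left $\add M$-approximation. Then $Y\oplus M$ is presilting, and $Y$ is indecomposable and not in $\add M$.
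\end{enumerate}
\end{theorem}

By \cite[Theorem~3.2 and Corollary~3.9]{AIR}, $\EG(\st\Lambda)$ can be described as follows. Its vertices are the basic two-term silting complexes, and two of them are adjacent if they differ in exactly one indecomposable summand. Let $\EG_N(\Lambda)$ be the full subgraph on those that have $N$ as a summand. For an idempotent $e$, the complexes with summand $e\Lambda[1]$ correspond to the support $\tau$-tilting modules annihilated by $e$. Thus \cite[Lemma~2.1 and Proposition~2.3]{AIR} give
\begin{equation}\label{eq:quotient}
\EG(\st\Lambda/\Lambda e\Lambda)\cong\EG_{e\Lambda[1]}(\Lambda).
\end{equation}

\subsection{Weakly symmetric algebras}
Suppose that $\Lambda$ is \emph{weakly symmetric}, i.e., the Nakayama functor satisfies $\nu P\cong P$ for each projective module $P$. The \emph{Cartan form} on $K_0(\KK)$ is
\[(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i]).\]
It is symmetric, because $\Hom(P,P')\cong D\Hom(P',\nu P)$ for projective modules $P,P'$. Put $q(x)=(x,x)$. The next lemma is well known.

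\begin{lemma}\label{lem:tilting}
If $X\oplus Y$ is two-term presilting, then $\Hom(X,Y[i])=0$ for all $i\neq0$. In particular, $(X,Y)=\dim\Hom(X,Y)\geq0$.
\end{lemma}

\begin{proof}
Only $i=-1$ needs an argument, and we may take $X$ indecomposable. As $\nu$ is an autoequivalence of $\proj\Lambda$ acting trivially on $K_0(\KK)$, Theorem~\ref{thm:silting}~(1) gives $\nu X\cong X$. Hence $\Hom(X,Y[-1])\cong D\Hom(Y,\nu X[1])=0$.
\end{proof}

\begin{definition}\label{def:small}
A basic weakly symmetric algebra has \emph{small norms} if $q$ is positive semidefinite, takes only even values, and satisfies $q(X)\leq4$ for every indecomposable two-term presilting complex $X$.
\end{definition}

In this case $q(X)=\dim\End X\in\{2,4\}$ for every such $X$, by Lemma~\ref{lem:tilting}.

\section{Cluster categories of punctured marked surfaces}\label{sec:surface}

\subsection{Tagged arcs}
Let $\surf$ be a compact connected oriented surface with non-empty boundary, a finite set $\MM$ of marked points on the boundary meeting each boundary component, and a finite set $\PP$ of punctures. As in \cite{FST}, we exclude unpunctured discs with at most three marked points and the once-punctured monogon.

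An \emph{arc} is a curve with endpoints in $\MM\cup\PP$, simple and disjoint from $\PP$ and the boundary elsewhere, that is neither null-homotopic nor homotopic to a boundary segment. Arcs are taken up to homotopy. A \emph{tagged arc} is an arc that does not cut out a once-punctured monogon, with a tag $\pm1$ on each end at a puncture. The two tags of a loop are required to agree.

For tagged arcs $\alpha,\delta$, call an end of $\alpha$ and an end of $\delta$ \emph{parallel} if the two arcs, oriented away from these ends, are homotopic. The number $\Int(\alpha,\delta)$ of \cite[Definition~3.3]{QZ} is the minimal number of interior crossings plus the number of pairs of ends, one of $\alpha$ and one of $\delta$, such that
\begin{itemize}
\item they lie at the same puncture and have different tags, and
\item if they are parallel, then the two remaining ends also lie at a puncture and have different tags.
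\end{itemize}
A \emph{partial tagged triangulation} $\R$ is a set of tagged arcs on which $\Int$ vanishes, and a \emph{tagged triangulation} is a maximal one. We say that $\R$ \emph{connects to the boundary} if each connected component of the graph formed by its arcs contains a point of $\MM$.

\subsection{Jacobian algebras and the cluster category}\label{subsec:jac}
A tagged triangulation $\T$ has an underlying ideal triangulation $\T^\circ$, whose arcs are in bijection with those of $\T$ \cite[Section~9]{FST}. Let $J(\T)$ be the Jacobian algebra of the unreduced quiver with potential of $\T$ \cite[Sections~2 and~3]{LF2}. We need only the following features of the definition. The vertices are the arcs. The arrows come from the angles between two arcs in the non-self-folded triangles of $\T^\circ$, where a folded side receives copies of the arrows at its enclosing loop. The potential consists of
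\begin{itemize}
\item $3$-cycles through the three sides of a non-self-folded triangle whose sides are all arcs, where a folded side may replace its enclosing loop, and
\item one cycle around each puncture that is not inside a self-folded triangle, passing through all arcs at that puncture except the enclosing loops.
\end{itemize}
The coefficient of a term depends only on the triangles and punctures involved in it and on the tags at those punctures.

Let $\CC(\surf)$ be the cluster category of $\surf$. It is a Hom-finite Krull--Schmidt triangulated category with functorial isomorphisms $D\Hom(Y,Z)\cong\Hom(Z,Y[2])$.

\begin{theorem}\label{thm:cluster}
There is a bijection $\delta\mapsto X(\delta)$ from tagged arcs to indecomposable rigid objects of $\CC(\surf)$ \textup{\cite[Section~5]{QZ}}. Writing $X(\R)=\bigoplus_{\alpha\in\R}X(\alpha)$, we have the following.
\begin{enumerate}
\item \textup{\cite[Theorem~5.5]{QZ}} $\dim\Hom(X(\alpha),X(\delta)[1])=\Int(\alpha,\delta)$.
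\item \textup{\cite[Theorem~5.2]{QZ}} If both ends of $\alpha$ are at punctures, then $X(\alpha)[1]\cong X(\bar\alpha)$, where $\bar\alpha$ is $\alpha$ with both tags reversed.
\item \textup{\cite{Am,KY,LF2,QZ}} For a tagged triangulation $\T$, the object $X(\T)$ is cluster tilting, and there is an isomorphism $\End X(\T)\cong J(\T)$ matching the idempotents indexed by $\T$.
\item \textup{\cite[Theorems~4.1 and~4.7]{AIR}} If $T^{-1}\to T^0$ is an indecomposable presilting complex in $K^b(\add X(\T))$, then its cone in $\CC(\surf)$ is indecomposable and rigid.
\end{enumerate}
\end{theorem}

Part (3) is Amiot's theorem for the triangulation used to define $\CC(\surf)$, carried to the other tagged triangulations by ordinary flips. For a partial tagged triangulation $\R$, put $\Lambda_\R=\End X(\R)$. If $\R\subseteq\T$, then $\Lambda_\R\cong e_\R J(\T)e_\R$, where $e_\R$ is the sum of the idempotents indexed by $\R$.

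\section{Surface rigid algebras as idempotent quotients}\label{sec:quotient}

\subsection{Arcs between punctures}
For a tagged arc $\delta$, let $\eta(\delta)\in\ZZ^\PP$ be the vector whose entry at $p$ is the sum of the tags of the ends of $\delta$ at $p$. With the standard inner product $\langle-,-\rangle$, its length is at most $2$.

\begin{lemma}\label{lem:ends}
If both ends of $\alpha$ are at punctures, then for every tagged arc $\delta$ we have
\[\dim\Hom(X(\alpha),X(\delta))-\dim\Hom(X(\alpha),X(\delta)[-1])=\langle\eta(\alpha),\eta(\delta)\rangle.\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cluster}~(1) and (2), we have $X(\alpha)[2]\cong X(\alpha)$ and the left side equals $\Int(\bar\alpha,\delta)-\Int(\alpha,\delta)$. Interior crossings cancel in this difference. For a pair of ends at a common puncture, let $\sigma$ be the product of their tags. The right side is the sum of these signs.

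A non-parallel pair contributes $\sigma$ to the difference. Parallel pairs come in twos, one at each end of $\alpha$, say with signs $\sigma$ and $\sigma'$. Together they contribute $2$ if $\sigma=\sigma'=1$, $-2$ if $\sigma=\sigma'=-1$, and $0$ otherwise. This is $\sigma+\sigma'$.
\end{proof}

\begin{proposition}[cf.\ \cite{HL}]\label{prop:punctured}
If all endpoints of arcs in $\R$ are punctures, then $\Lambda_\R$ is weakly symmetric and has small norms.
\end{proposition}

\begin{proof}
Put $R=X(\R)$ and identify $\proj\Lambda_\R$ with $\add R$. For $\alpha\in\R$, we have module isomorphisms
\[D\Hom(X(\alpha),R)\cong\Hom(R,X(\alpha)[2])\cong\Hom(R,X(\alpha)).\]
So $\Lambda_\R$ is weakly symmetric. Also $\Hom(R,R[-1])\cong\Hom(R,R[1])=0$. For a class $c=\sum_{\alpha\in\R}c_\alpha[X(\alpha)]$, put $w=\sum c_\alpha\eta(\alpha)$. Lemma~\ref{lem:ends} gives $q(c)=\langle w,w\rangle\geq0$. This number is even, since the entries of $w$ have even sum.

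Now let $c$ be the class of an indecomposable presilting complex $R^{-1}\to R^0$. By Theorem~\ref{thm:cluster}~(4), applied to any $\T\supseteq\R$, its cone is $X(\delta)$ for a tagged arc $\delta$. For $Z=X(\alpha)$ with $\alpha\in\R$, we get an exact sequence
\[0\to\Hom(Z,X(\delta)[-1])\to\Hom(Z,R^{-1})\to\Hom(Z,R^0)\to\Hom(Z,X(\delta))\to0.\]
Taking dimensions and using Lemma~\ref{lem:ends}, we find $\langle\eta(\alpha),w\rangle=\langle\eta(\alpha),\eta(\delta)\rangle$. Hence $\|w\|^2=\langle w,\eta(\delta)\rangle\leq2\|w\|$, and so $q(c)\leq4$.
\end{proof}

\subsection{Gluing a collar}
We say that an idempotent $e$ \emph{meets every block} of an algebra if its component in each block is non-zero.

\begin{proposition}\label{prop:collar}
If $\R$ connects to the boundary, then $\Lambda_\R\cong\Lambda/\Lambda e\Lambda$, where $\Lambda$ is weakly symmetric with small norms and $e$ meets every block of $\Lambda$.
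\end{proposition}

\begin{proof}
Glue an annulus to each boundary component of $\surf$, and put one marked point on its free side. In the new surface, the points of $\MM$ are punctures, and we tag all ends there by $1$. The old boundary segments form a set $\BB$ of tagged arcs. Let $\Lambda=\Lambda_{\R\cup\BB}$, computed in the new surface, and let $e=e_\BB$. By Proposition~\ref{prop:punctured}, $\Lambda$ is weakly symmetric and has small norms.

Choose a tagged triangulation $\T\supseteq\R$ of $\surf$ and a triangulation $\T'$ of the annuli. Put $J=J(\T\cup\BB\cup\T')$. Then $J/JeJ$ is the Jacobian algebra obtained by deleting the vertices in $\BB$ and all arrows and cycles through them. This removes the cycles around the points of $\MM$ and those of the triangles with a side in $\BB$. No arrow joins $\T$ and $\T'$, and what remains on $\T$ is its own quiver with potential. So $J/JeJ\cong J(\T)\times J'$, with $J'$ supported on $\T'$. For $f=e_\R+e$, we have $\Lambda=fJf$ and $\Lambda e\Lambda=fJeJf$. Therefore
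\[\Lambda/\Lambda e\Lambda\cong f(J/JeJ)f\cong e_\R J(\T)e_\R\cong\Lambda_\R.\]

Finally, let $\alpha\in\R$. As $\R$ connects to the boundary, there is a sequence $\alpha=\alpha_0,\dots,\alpha_s$ in $\R\cup\BB$ such that consecutive arcs share an endpoint and $\alpha_s\in\BB$. In a shortest such sequence, consecutive members have different underlying arcs, so their tags agree at every common endpoint. By Lemma~\ref{lem:ends},
\[\dim\Hom(X(\alpha_i),X(\alpha_{i+1}))=\langle\eta(\alpha_i),\eta(\alpha_{i+1})\rangle>0.\]
Thus $\alpha$ and $\alpha_s$ belong to the same block.
\end{proof}

\subsection{Skew-gentle algebras}
Let $Q$ be a finite quiver, $Sp$ a set of vertices and $I$ a set of paths of length two. Form $Q^{sp}$ by adding a loop $\epsilon_i$ at each $i\in Sp$, and let $I^{sp}=I\cup\{\epsilon_i^2\mid i\in Sp\}$. Assume that $(Q^{sp},I^{sp})$ is gentle. This means that at most two arrows start and at most two arrows end at each vertex, and that each arrow has, on either side, at most one composition with an arrow lying in $I^{sp}$ and at most one not lying in $I^{sp}$. The algebra
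\[A=\kk Q^{sp}/\langle I\cup\{\epsilon_i^2-\epsilon_i\mid i\in Sp\}\rangle\]
is called \emph{skew-gentle} if it is finite dimensional.

\begin{proposition}[{\cite[Section~3.2]{HZZ2}}]\label{prop:sg}
If $Q$ is connected, then $A\cong\Lambda_\R$ for a partial tagged triangulation $\R$ that connects to the boundary.
\end{proposition}

\begin{proof}
The paths with no subpath in $I^{sp}$ form a basis of $A$. Each arrow occurs exactly once in the maximal paths of this kind, and these visit each vertex at most twice. Add trivial paths so that each vertex is visited exactly twice. The set $H$ of visits is a disjoint union of chains, one for each path. It is also divided into pairs, one for each vertex. The pairs at vertices in $Sp$ are called \emph{special}, and each consists of two consecutive elements of a chain.

These data determine $A$. A basis consists of the vertex idempotents and the paths $[s,t]$ for $s<t$ in a chain. The product $[s,t][s',t']$ is $[s,t']$ if $s'=t$ or if $s'<t$ is a special pair, and it is zero otherwise. Write $A=A(H)$. If $H'\subseteq H$ is a union of pairs containing all special pairs, this rule shows that
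\begin{equation}\label{eq:corner}
A(H')\cong e'A(H)e',
\end{equation}
where $e'$ is the sum of the idempotents of the pairs in $H'$.

Let $\T$ be an ideal triangulation in which every puncture is inside a self-folded triangle, regarded as a tagged triangulation. By \cite[Propositions~4.2 and~4.4]{QZ}, $J(\T)$ is skew-gentle with the following presentation. The vertices are the arcs other than the folded sides, and the arrows are the angles between them. The $\epsilon_i$ are the inner angles of the enclosing loops, and $I$ consists of the compositions of two angles of one non-self-folded triangle. The vertex at an enclosing loop gives the sum of the idempotents of that loop and its folded side. In other words, $J(\T)\cong A(H_\T)$, where $H_\T$ is the set of ends of the arcs other than the folded sides, ordered around each point of $\MM$.

Now build a surface from $H$. Take an oriented disc for each chain, with one marked point on its boundary. Starting from that point, choose disjoint boundary intervals indexed by the chain, in order. For each pair, join its two intervals by a band, respecting orientations, and draw the arc through the band between the marked points. For a special pair, the inner side of the band lies on a boundary circle without marked points. Cap this circle with a once-punctured disc. The arc becomes the enclosing loop of a self-folded triangle, and we add its folded side. Lastly, put two marked points on every side of a band that is still on the boundary.

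The arcs drawn are pairwise non-homotopic and none is homotopic to a boundary segment. They give a partial tagged triangulation $\R$ in which each arc has an endpoint in $\MM$. Extend them to an ideal triangulation $\T$. Then $H\subseteq H_\T$ contains all special pairs, so \eqref{eq:corner} gives $A\cong e_\R J(\T)e_\R\cong\Lambda_\R$.
\end{proof}

\section{Connectedness of exchange graphs}\label{sec:eg}

In this section, $\Lambda$ is a weakly symmetric algebra with small norms, $e$ is an idempotent meeting every block, and $\KK=K^b(\proj\Lambda)$.

\subsection{The criterion}
For a basic two-term presilting complex $N$, define a graph $L(N)$ as follows. Its vertices are the indecomposable objects $V\notin\add N$ such that $N\oplus V$ is two-term presilting. Distinct vertices $V$ and $X$ are adjacent if $V\oplus X$ is presilting. We postpone the proof of the next lemma to Section~\ref{subsec:proof}.

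\begin{lemma}\label{lem:main}
If $e\Lambda[1]\in\add N$ and $|N|\leq|\Lambda|-2$, then $L(N)$ is connected.
\end{lemma}

\begin{theorem}\label{thm:criterion}
The graph $\EG_N(\Lambda)$ is connected for every basic two-term presilting complex $N$ with $e\Lambda[1]\in\add N$. In particular, $\EG(\st\Lambda/\Lambda e\Lambda)$ is connected.
\end{theorem}

\begin{proof}
We use induction on $|\Lambda|-|N|$. If this number is at most $1$, any two distinct vertices of $\EG_N(\Lambda)$ are adjacent. Otherwise, every vertex lies in one of the subgraphs $\EG_{N\oplus V}(\Lambda)$ with $V\in L(N)$, and these are connected by induction. If $V$ and $X$ are adjacent in $L(N)$, their subgraphs share a silting completion of $N\oplus V\oplus X$, which exists by Theorem~\ref{thm:silting}~(2). So Lemma~\ref{lem:main} gives the first assertion. The second follows from \eqref{eq:quotient}.
\end{proof}

\begin{corollary}\label{cor:main}
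Let $A$ be a skew-gentle algebra, or let $A=\Lambda_\R$ with $\R$ connecting to the boundary. Then $\EG(\st A)$ is connected. So is its full subgraph on the $\tau$-tilting pairs that contain a given basic $\tau$-rigid pair.
\end{corollary}

\begin{proof}
For $\Lambda_\R$, combine Proposition~\ref{prop:collar} with Theorem~\ref{thm:criterion}, noting that \eqref{eq:quotient} respects direct summands. By Proposition~\ref{prop:sg}, a skew-gentle algebra is a finite product of such algebras. The exchange graph of a product is the Cartesian product of the exchange graphs of its factors, and the same holds for the subgraphs in question.
\end{proof}

The first assertion is the Main Theorem. The second was obtained from it in \cite{HL} by cutting the surface.

\subsection{Proof of Lemma~\ref{lem:main}}\label{subsec:proof}

We first choose coordinates in which $N$ is projective. Take a triangle $\Lambda\to Z\to N'\to\Lambda[1]$ as in Theorem~\ref{thm:silting}~(2). Let
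\[U=N\oplus P_1\oplus\dots\oplus P_r,\qquad r\geq2,\]
be the basic silting complex with $\add U=\add(N\oplus Z)$, where the $P_i$ are indecomposable. By Lemma~\ref{lem:tilting}, $U$ is a tilting complex. By Rickard's theorem \cite{Ri}, we may identify $\KK$ with $K^b(\proj\Gamma)$ for $\Gamma=\End U$, in such a way that $U$ becomes $\Gamma$.

If $N\oplus V$ is presilting, the above triangle gives
\begin{align*}
\Hom(\Lambda,V[i])&\cong\Hom(Z,V[i])\quad\text{for }i\geq1,\\
\Hom(V,\Lambda[i])&\cong\Hom(V,Z[i])\quad\text{for }i\geq2.
\end{align*}
By \eqref{eq:two-term}, such a $V$ is two-term over $\Lambda$ if and only if it is two-term over $\Gamma$. So $L(N)$ is the same graph for both algebras.

From now on, we write each vertex $V$ of $L(N)$ as a minimal complex $V^{-1}\to V^0$ of projective $\Gamma$-modules. Let $g(V)\in\ZZ^r$ list the coefficients of $[P_1],\dots,[P_r]$ in $[V^0]-[V^{-1}]$. Let $a(V)$ be the sum of the positive entries of $g(V)$, and $-b(V)$ the sum of the negative ones. Theorem~\ref{thm:silting}~(1), applied to $\Gamma$, has two consequences.
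\begin{itemize}
\item $V^{-1}$ is a sum of $b(V)$ modules $P_i$, and $V^0$ is a sum of $a(V)$ modules $P_i$ and an object of $\add N$.
\item If $V$ and $X$ are adjacent, then $g(V)$ and $g(X)$ are linearly independent and do not have opposite signs in any coordinate.
\end{itemize}

\begin{lemma}\label{lem:ab}
The vertices with $a=0$ are pairwise adjacent. If $a(V)\geq1$, then $b(V)\leq a(V)\dim\Gamma$.
\end{lemma}

\begin{proof}
Since $\Hom(V,N[1])=0$, every map from $V^{-1}$ to an object of $\add N$ factors through the differential $d$ of $V$. If $a(X)=0$, then $X^0\in\add N$, and so $\Hom(V,X[1])=0$. This proves the first assertion.

For the second, write $V^0=P\oplus N'$, where $N'\in\add N$ and $P\neq0$ is a sum of $a(V)$ modules $P_i$. Suppose that some $P_j$ occurs in $V^{-1}$ more than $\dim\Hom(P_j,P)$ times. After a linear change of these copies, $d$ maps one of them into $N'$. Let $\pi\in\End V^{-1}$ be a projection onto this copy. By the factorization above, $d\pi=\varphi d$ for some $\varphi\in\End V^0$ with image in $N'$. The chain map $(\pi,\varphi)$ is neither nilpotent nor invertible. This is impossible, because $V$ is an indecomposable minimal complex. Hence $b(V)\leq\sum_j\dim\Hom(P_j,P)\leq\dim P\leq a(V)\dim\Gamma$.
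\end{proof}

\begin{lemma}\label{lem:two}
Let $V$ and $X$ be adjacent vertices such that every map $X\to\Gamma[1]$ factors through an object of $\add V$. Complete a minimal left $\add(V\oplus N)$-approximation of $X$ to a triangle
\begin{equation}\label{eq:exchange}
X\to V^{\oplus m}\oplus N'\to Y\to X[1],\qquad N'\in\add N.
\end{equation}
Then $Y$ is a vertex adjacent to $V$, we have $g(X)+g(Y)=m\,g(V)$, and $m\leq2$.
\end{lemma}

\begin{proof}
Put $E=V^{\oplus m}\oplus N'$. In the exact sequence
\[\Hom(E,\Gamma[1])\to\Hom(X,\Gamma[1])\to\Hom(Y,\Gamma[2])\to\Hom(E,\Gamma[2])=0,\]
the first map is surjective by assumption. So $\Hom(Y,\Gamma[2])=0$. As $Y$ is the cone of a map between two-term complexes, the other conditions in \eqref{eq:two-term} hold as well, and $Y$ is two-term. By Theorem~\ref{thm:silting}~(3), it is a vertex adjacent to $V$. The relation between the $g$-vectors follows from $[X]+[Y]=[E]$. Finally, $(V,N')\geq0$ by Lemma~\ref{lem:tilting}, so the triangle inequality for $\sqrt q$ gives
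\[2m^2\leq m^2q(V)\leq q(E)\leq\bigl(\sqrt{q(X)}+\sqrt{q(Y)}\bigr)^2\leq16.\]
Thus $m\leq2$.
\end{proof}

Since $\Hom(P_j,\Gamma[1])=0$, Lemma~\ref{lem:two} applies to $V=P_i$ and $X=P_j$ whenever $i\neq j$. Let $m_{ij}$ be the resulting multiplicity $m$.

\begin{lemma}\label{lem:one}
We have $m_{ij}\leq1$ for some $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that all $m_{ij}$ equal $2$. Fix $i\neq j$, and let $v,x,y,z$ be the classes of $V=P_i$, $X=P_j$, $Y$ and $N'$ in \eqref{eq:exchange}. Expanding $y=2v+z-x$ gives
\begin{equation}\label{eq:norm}
4\geq q(y)=\bigl(2q(v)-q(x)\bigr)+q(v+z-x)+\bigl(q(v-x)+2(v,z)\bigr).
\end{equation}
The last two of these three terms are non-negative. So we cannot have $q(v)=4$ and $q(x)=2$. Exchanging $i$ and $j$, we conclude that $q(v)=q(x)$, and the first term is at least $2$.

Assume that $N'\neq0$. Then $q(z)>0$, and $(x,z)\geq1$ by minimality of the approximation. Since $q$ is even and positive semidefinite, a class either has $q\geq2$ or is orthogonal to all classes. As $q(v+z)>q(v)=q(x)$, the class $v+z-x$ is not orthogonal to all classes, so the second term is at least $2$. The third term is also at least $2$, since either $q(v-x)\geq2$ or $(v,z)=(x,z)\geq1$. This contradicts \eqref{eq:norm}. Hence $N'=0$.

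It follows that every map $P_j\to N$ factors through a radical map $P_j\to P_i^{\oplus2}$. For $P=P_1\oplus\dots\oplus P_r$, this says that $\Hom(P,N)=\Hom(P,N)\operatorname{rad}\End P$. So $\Hom(P,N)=0$, and then $\Hom(N,P)=0$ by symmetry of the Cartan form. Therefore $\Gamma=\End P\times\End N$ and $\KK=\thick P\times\thick N$. The indecomposable projective $\Lambda$-modules of any one block all lie in the same factor. Each block contains a summand of $e\Lambda$, which lies in $\thick N$. Thus $\thick N=\KK$, contradicting $P\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:ab}, it suffices to show that each component $C$ of $L(N)$ contains a vertex with $a=0$. Suppose that $a\geq1$ on $C$. Choose $V\in C$ for which
\[h(V)=\bigl(a(V),\,-b(V),\,g(V)\bigr)\in\ZZ^{r+2}\]
is lexicographically least. This is possible because, by Lemma~\ref{lem:ab}, only finitely many $g$-vectors occur for each positive value of $a$.

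\emph{Case 1: $g(V)$ has at least two non-zero entries.} Let $i$ be in the support of $g(V)$. Complete a right $\add V$-approximation of $P_i[1]$ to a triangle
\[P_i\to W\to V^{\oplus t}\to P_i[1].\]
As $\Hom(N,P_i[1])=0$, the last map is also a right $\add(V\oplus N)$-approximation. So $N\oplus V\oplus W$ is two-term presilting by Theorem~\ref{thm:silting}~(2). The vector $g(W)=g(P_i)+t\,g(V)$ is not a multiple of $g(V)$. Hence $W$ has an indecomposable summand $X\notin\add(V\oplus N)$, which is a vertex adjacent to $V$. There is no cancellation among the $g$-vectors of the summands of $W$, so the support of $g(X)$ is contained in that of $g(V)$.

Every map $W\to\Gamma[1]$ vanishes on $P_i$ and thus factors through $V^{\oplus t}$. The same is then true of every map $X\to\Gamma[1]$. Lemma~\ref{lem:two} gives a vertex $Y$ adjacent to $V$ with $g(X)+g(Y)=m\,g(V)$ and $m\leq2$. Both $g(X)$ and $g(Y)$ vanish wherever $g(V)$ does, and their non-zero entries have the same signs as the corresponding entries of $g(V)$. Therefore
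\[h(X)+h(Y)=m\,h(V).\]
Since $a(X),a(Y)\geq a(V)\geq1$, we have $m=2$. Since $h(X),h(Y)\geq h(V)$, we then have $h(X)=h(V)$. This contradicts the linear independence of $g(X)$ and $g(V)$.

\emph{Case 2: $g(V)$ has only one non-zero entry.} This entry is positive, so $V^{-1}=0$ and $V$ is one of $P_1,\dots,P_r$. Thus $a(V)=1$ and $b(V)=0$, and $C$ contains all the $P_i$. By Lemma~\ref{lem:one}, we can choose $i\neq j$ with $m_{ij}\leq1$. By Lemma~\ref{lem:two}, $C$ contains a vertex $Y$ with $g(Y)=m_{ij}\,g(P_i)-g(P_j)$. Then $a(Y)\leq1$ and $b(Y)=1$, so $h(Y)<h(V)$. This contradicts the choice of $V$.
\end{proof}

\end{document}
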